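# An exact formula and sharp stability for the Lyapunov gaps of Hitchin representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costantini and Martin-Baillon proved that consecutive Lyapunov exponents of a Hitchin representation over a closed hyperbolic surface differ by at least 1, and that all gaps equal 1 only for the uniformizing representation. We replace their inequality by an identity, valid on every surface of finite area. We then show that if a single gap is close to 1, the representation is close to the uniformizing one, although in dimension $d\ge4$ no gap is a proper function. For closed surfaces we obtain a global stability inequality with the optimal exponent, which is always 2 or 4.

## 1. Introduction

Let $X=\Gamma\backslash\mathbb H^2$ be an oriented hyperbolic surface of finite area, and let $\rho:\Gamma\to \mathrm{SL}_d(\mathbb R)$ be a Hitchin representation. Let $\lambda_1\ge\dots\ge\lambda_d$ be its Lyapunov exponents over the geodesic flow, for the Liouville probability measure $m$. Put
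$$\Delta_k(\rho)=\lambda_k-\lambda_{k+1},\qquad 1\le k\le d-1 .$$
Let $\rho_X$ be the uniformizing representation composed with the irreducible representation $\iota:\mathrm{SL}_2(\mathbb R)\to\mathrm{SL}_d(\mathbb R)$. We write $[\rho]$ for the class of $\rho$ in $\mathrm{Hom}(\Gamma,\mathrm{PGL}_d(\mathbb R))/\mathrm{PGL}_d(\mathbb R)$.

### Previously known results

The main theorem of Costantini and Martin-Baillon [CM] states that, for closed $X$, one has $\Delta_k\ge1$ for every $k$, and that all $d-1$ gaps equal 1 exactly when $[\rho]=[\rho_X]$. The strongest related results I know are the following. The literature is quoted from memory.

* Simple root entropies equal 1 for Hitchin representations [PS], and for the relevant roots of hyperconvex [PSW], cusped Hitchin [CZZ2] and $\Theta$-positive [Y] representations of lattices. Intersection inequalities [BCLS1, BCKM] turn such statements into lower bounds by 1.
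* For closed $X$, rigidity from one gap can be deduced from the equality case in [BCLS1], the classification of Zariski closures by Guichard and Sambarino [S1], and Benoist's limit cone theorem.
* The Hessian of $\Delta_k$ at $\rho_X$ is a pressure form. It is nondegenerate for $k=1$ [BCLS2], which gives a local quadratic lower bound. It can degenerate for other $k$. See [LW, S2] for pressure forms at Fuchsian points.

I therefore do not claim novelty for the bare inequality with cusps, for exact one-gap rigidity on closed surfaces, or for the description of the Hessian's kernel. To my knowledge, the identity in Theorem A, the global stability in Theorem B, and the sharp inequality in Theorem C are new. The quartic case of Theorem C appears to be new even locally.

### New results

A unit tangent vector $g\in\mathrm{PSL}_2(\mathbb R)$ determines an ideal square with vertices $g\infty,\ g(-1),\ g0,\ g1$. In a suitable basis, the boundary map of $\rho$ sends these points to
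$$F_+,\quad u(-1)F_-,\quad F_-,\quad u(1)F_-,$$
where $F_\pm$ are the standard opposite flags and $u(\pm1)$ are upper unitriangular. Define the **$k$-th shear** by
$$s_k(g)=\log\frac{u(1)_{k,k+1}}{-u(-1)_{k,k+1}} .$$
This is a continuous function on $T^1X$.

**Theorem A (exact formula).** For every $X$ of finite area, every Hitchin $\rho$ and every $k$,
$$\boxed{\ \lambda_k-\lambda_{k+1}=1+\int_{T^1X}\log_2\cosh\frac{s_k}{2}\,dm\ }$$

**Theorem B (stability from one gap).** Let $X$ have finite area and fix $k$. If $\rho_n$ are Hitchin and $\Delta_k(\rho_n)\to1$, then $[\rho_n]\to[\rho_X]$. Moreover, $\Delta_k(\rho)=1$ if and only if $[\rho]=[\rho_X]$.

The sequence in Theorem B is not assumed to be bounded.

Let $p_0,\dots,p_{d-1}$ be the discrete Chebyshev polynomials: $\deg p_j=j$, and they are orthogonal for the counting measure on $\{1,\dots,d\}$. Put
$$e(d,k)=\begin{cases}4&\text{if }p_j(k)=p_j(k+1)\text{ for some }1\le j\le d-1,\\ 2&\text{otherwise.}\end{cases}$$
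For example, $e(d,1)=e(d,d-1)=2$, while $e(2k,k)=4$ for $k\ge2$.

**Theorem C (sharp quantitative gap).** Let $X$ be closed, and let $\operatorname{dist}$ be the distance of a Riemannian metric on the Hitchin component.

1. There is $c>0$, depending only on $X$, $d$ and the metric, such that for every Hitchin $\rho$ and every $k$,
$$\boxed{\ \lambda_k-\lambda_{k+1}\ \ge\ 1+c\,\min\{1,\operatorname{dist}([\rho],[\rho_X])\}^{e(d,k)}\ }$$
2. For every pair $(d,k)$, this fails with any smaller exponent.
3. If $d\ge4$, then for each $k$ there is a path of Hitchin representations along which $\Delta_k$ is bounded and $\lambda_1\to\infty$. Thus $\Delta_k$ is not proper, and for a complete metric the truncation in (1) cannot be removed.

The constant $c$ is not effective. Part (3) shows that Theorem B cannot be obtained from rigidity by a properness argument.

## 2. Setting

Let $G=\mathrm{PSL}_2(\mathbb R)$ act on $\partial=\mathbb R\cup\{\infty\}$. Let $B<G$ be the group of increasing affine maps, and put $a_t(x)=e^tx$ and $n_y(x)=x+y$. Then $T^1X=\Gamma\backslash G$, the geodesic flow is $g\mapsto ga_t$, and $m$ is invariant under all right translations.

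Fix a lift of $\Gamma$ to $\mathrm{SL}_2(\mathbb R)$. Normalize $\iota$ so that its differential sends the standard $\mathfrak{sl}_2$-triple to
$$\mathsf E=\sum_iE_{i,i+1},\qquad \mathsf H=\operatorname{diag}(d-1,d-3,\dots,1-d),\qquad \mathsf F=\sum_i i(d-i)E_{i+1,i}.$$

### Hitchin representations

Given a basis, put $F_+^j=\langle e_1,\dots,e_j\rangle$ and $F_-^j=\langle e_{d-j+1},\dots,e_d\rangle$. Let $\mathcal U_{>0}$ be the semigroup of upper unitriangular matrices whose minors are all positive, except those forced to vanish by triangularity. It is preserved by $U\mapsto JU^{-1}J$, where $J=\operatorname{diag}((-1)^i)$.

A tuple of flags is *positive* if in some basis it has the form $(F_+,F_-,U_1F_-,U_1U_2F_-,\dots)$ with $U_i\in\mathcal U_{>0}$. A representation is *Hitchin* if it has a continuous equivariant map $\xi$ from $\partial$ to the flag variety that sends cyclically ordered tuples to positive tuples.

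For closed $X$ this is equivalent to the usual definition, and $\xi$ is the Anosov boundary map [L1, Gu, FG]. With cusps it is the definition of [CZZ1], where it is shown that parabolic elements have unipotent image up to sign. The boundary map of $\rho_X$ is the Veronese curve
$$\xi_X(\infty)=F_+,\qquad \xi_X(x)=e^{x\mathsf E}F_-.$$

### Lyapunov exponents

Choose an equivariant family of Euclidean norms $\|\cdot\|_p$ on $\mathbb R^d$, $p\in\mathbb H^2$, with $\log\|v\|_p$ Lipschitz in $p$, uniformly in $v\neq0$. To construct it in a cusp, extend the unipotent holonomy to a representation of $\mathrm{SL}_2(\mathbb R)$ by Jacobson–Morozov and take an $\mathrm{SL}_2(\mathbb R)$-equivariant family. Then use a partition of unity.

Write $\|\cdot\|_g$ for the norm at the base point of $g$. The $\lambda_j$ are the Oseledets growth rates of $\|v\|_{ga_t}$. They are the same for all norms satisfying the Oseledets integrability condition. Reversing tangent vectors preserves $m$ and reverses time, so
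$$\lambda_j=-\lambda_{d+1-j},\qquad \Delta_k=\Delta_{d-k}.\tag{1}$$

### Adapted bases

For each $g\in G$ there is a basis in which
$$\xi(g\infty)=F_+,\qquad \xi(gx)=u(x)F_-,\qquad u(0)=I,$$
with $u$ continuous and upper unitriangular, and
$$U(x,y):=u(x)^{-1}u(y)\in\mathcal U_{>0}\qquad(x<y).$$
Indeed, positivity of triples puts $U(x,y)$ in a conjugate of $\mathcal U_{>0}$ by a diagonal sign matrix. That conjugate is determined by the signs of the superdiagonal entries, so by continuity it does not depend on $x<y$.

Put $f_{j,g}(x)=u(x)_{j,j+1}$. Since $U(x,y)_{j,j+1}=f_{j,g}(y)-f_{j,g}(x)$, this function is strictly increasing. Rescale the basis so that $f_{j,g}(1)=1$ for all $j$, and call the result *adapted to $g$*.

These functions have an intrinsic description through the tangent projections used in [PSW, BP]. Put $\mathcal Q_j(z)=\xi^j(z)/\xi^{j-1}(z)$. The set
$$\mathbb P\big(\xi^{j+1}(z)/\xi^{j-1}(z)\big)\setminus\{\mathcal Q_j(z)\}$$
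is an affine line modelled on $\mathrm{Hom}(\mathcal Q_{j+1}(z),\mathcal Q_j(z))$. For $x\ne z$, the line $\xi^{d-j}(x)\cap\xi^{j+1}(z)$ defines a point $\pi_j^z(x)$ of it. In an adapted basis,
$$\pi_j^{g\infty}(gx)=[e_{j+1}+f_{j,g}(x)e_j].$$
So $f_{j,g}(x)$ is the affine coordinate of $\pi_j^{g\infty}(gx)$, normalized to be $0$ and $1$ at $x=0$ and $x=1$. It depends only on $\Gamma g$. For $b\in B$ and $f=f_{j,g}$ we obtain
$$f_{j,gb}(x)=\frac{f(bx)-f(b0)}{f(b1)-f(b0)},\qquad s_j(gb)=\log\frac{f(b1)-f(b0)}{f(b0)-f(b(-1))}.\tag{2}$$

Let $B_{\mathbb Q}\subset B$ consist of the maps with rational coefficients.

**Lemma 1.** For each $x\in\mathbb Q$, the number $f_{j,g}(x)$ is a fixed smooth function of finitely many shears $s_j(gb)$ with $b\in B_{\mathbb Q}$. This function takes the value $x$ when those shears vanish.

*Proof.* Suppose $x\in\frac1N\mathbb Z$. By (2), the shears prescribe the ratios of consecutive increments of $f$ on $\frac1N\mathbb Z$. The conditions $f(0)=0$ and $f(1)=1$ then determine $f$ on this set. ∎

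## 3. Proof of Theorem A

The spaces $\xi^j(g\infty)$ form a flow-invariant complete flag. Let $\theta_j$ be the Lyapunov exponent of the line bundle $\mathcal Q_j(g\infty)$ with its quotient norm. As for any triangular cocycle, $\theta_1,\dots,\theta_d$ are the $\lambda_j$ in some order.

Put $a=a_{\log2}$. For a nonzero $\phi\in\mathrm{Hom}(\mathcal Q_{k+1}(g\infty),\mathcal Q_k(g\infty))$, let
$$C(g)=\log\frac{\|\phi\|_{ga}}{\|\phi\|_g}.$$
This function is bounded, and $\int C\,dm=(\theta_k-\theta_{k+1})\log2$. Define also
$$h_\pm(g)=\log\big\|\pi_k^{g\infty}(g(\pm1))-\pi_k^{g\infty}(g0)\big\|_g .$$
The map $a$ fixes $0$ and $\infty$ and sends $\pm1$ to $\pm2$. By (2),
$$h_\pm(ga)-h_\pm(g)=C(g)+\log\frac{f_{k,g}(\pm2)}{f_{k,g}(\pm1)}=C(g)+\log\big(1+e^{\pm s_k(gn_{\pm1})}\big).\tag{3}$$

The left side has integral zero. This is clear if $X$ is closed. In general, truncate $h_\pm$ to $[-M,M]$. The coboundary of the truncation has integral zero, and its positive and negative parts increase to those of (3) as $M\to\infty$. Since (3) is bounded below, monotone convergence shows that it is integrable with integral zero.

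Right invariance of $m$ now gives, for both signs,
$$(\theta_{k+1}-\theta_k)\log2=\int\log(1+e^{\pm s_k})\,dm .$$
Average the two identities and use $(1+e^s)(1+e^{-s})=4\cosh^2(s/2)$:
$$\theta_{k+1}-\theta_k=1+\int\log_2\cosh\frac{s_k}2\,dm .$$
In particular $\theta_1<\dots<\theta_d$. By (1), $\theta_j=\lambda_{d+1-j}=-\lambda_j$, and the theorem follows. ∎

For $d=2$ this is a form of the Crofton formula for geodesic currents, as in Bonahon's work.

**Remark.** The argument also upgrades the second theorem of [CM] to an identity. Let $X$ be closed and $\rho$ be $(1,1,2)$-hyperconvex. The projection $\pi^z_{d-1}$ is still defined, and hyperconvexity says that it is injective. Hence $f_{d-1,g}$ is increasing. By domination, the exponents of $\mathcal Q_d$ and $\mathcal Q_{d-1}$ are $\lambda_1$ and $\lambda_2$. Integrating (3) gives
$$\lambda_1-\lambda_2=1+\int\log_2\cosh(s_{d-1}/2)\,dm.$$

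## 4. Calculus on a positive curve

The map $\xi$ need not be differentiable, but its Plücker coordinates can be differentiated with respect to the functions $f_j$.

Work in a basis adapted to $g=1$, write $f_j=f_{j,1}$, and identify $e_1\wedge\dots\wedge e_d$ with $1$. Put
$$\omega_j(x)=u(x)e_{j+1}\wedge\dots\wedge u(x)e_d,\qquad \tau_j(x,y)=|\omega_{d-j}(x)\wedge\omega_j(y)| .$$
The vector $\omega_j(x)$ represents $\xi^{d-j}(x)$. We have $\tau_0=\tau_d=1$ and
$$\tau_j(x,y)=\tau_{d-j}(y,x).\tag{4}$$
When applied to $\tau_j$, the symbols $\partial_x$ and $\partial_y$ mean differentiation with respect to $f_{d-j}(x)$ and $f_j(y)$, respectively.

**Lemma 2.** Let $1\le j\le d-1$.

(a) In the Stieltjes sense, $du=u\sum_iE_{i,i+1}\,df_i$. The vector $\omega_j$ is a $C^1$ function of $f_j$, with derivative $\omega_j'=ue_j\wedge ue_{j+2}\wedge\dots\wedge ue_d$.

(b) Fix $x$. On each side of $x$, the function $\tau_j(x,y)$ is a positive convex $C^1$ function of $f_j(y)$. Its derivative is nonzero and has the sign of $y-x$. Also $\tau_j(x,x)=0$.

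(c) If $x<y<z$, then $\tau_j(x,z)\ge\tau_j(x,y)+\tau_j(y,z)$.

(d) For $x<y$, the classical Toda identity holds:
$$\partial_x\partial_y\log\tau_j=\frac{\tau_{j-1}\tau_{j+1}}{\tau_j^2}.$$

*Proof.* (a) Let $U\in\mathcal U_{>0}$ and $l\ge i+2$. The minor with rows $i,l-1$ and columns $l-1,l$ gives $0<U_{il}\le U_{i,l-1}U_{l-1,l}$. With $\Phi=\sum_i f_i$, it follows that, locally uniformly for $x<y$,
$$U(x,y)=I+\sum_i\big(f_i(y)-f_i(x)\big)E_{i,i+1}+O\big((\Phi(y)-\Phi(x))^2\big).$$
Hence $\omega_j(y)-\omega_j(x)=\omega_j'(x)(f_j(y)-f_j(x))$, up to an error of the same order. Sum these expansions over finer and finer partitions. The total error tends to zero because $\Phi$ is continuous and monotone. This gives the equation for $u$, and $d\omega_j=\omega'_j\,df_j$ with $\omega_j'$ continuous.

(b) Put $r=d-j$. For $x<y$, the number $\tau_j(x,y)$ is the minor of $U(x,y)$ with rows $1,\dots,r$ and columns $j+1,\dots,d$. By (a), $\partial_y\tau_j$ is obtained by replacing column $j+1$ with column $j$. Both minors are positive.

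For $y<y'$ we have $U(x,y')=U(x,y)U(y,y')$, and the principal minors of the last factor equal 1. By Cauchy–Binet, every minor of $U(x,y)$ is nondecreasing in $y$. This proves convexity on $y>x$.

For $y<x$, apply the same argument to the path $Ju(-x)J$. Its increments lie in $\mathcal U_{>0}$, and its associated functions are $-f_j(-x)$ and $\tau_j(-x,-y)$. Finally, $\tau_j(x,x)=0$ because $U(x,x)=I$.

(c) Apply Cauchy–Binet to $U(x,y)U(y,z)$. Keep only the two terms whose intermediate index set is $\{1,\dots,r\}$ or $\{j+1,\dots,d\}$.

(d) Let $M$ be the submatrix of $U(x,y)$ with rows $1,\dots,r+1$ and columns $j,\dots,d$. Let $M^a_b$ be its minor omitting the row labelled $a$ and the column labelled $b$. By (a),
$$\tau_j=M^{r+1}_j,\quad \partial_y\tau_j=M^{r+1}_{j+1},\quad \partial_x\tau_j=-M^r_j,\quad \partial_x\partial_y\tau_j=-M^r_{j+1}.$$
The Desnanot–Jacobi identity gives
$$M^r_jM^{r+1}_{j+1}-M^r_{j+1}M^{r+1}_j=\det M\cdot M^{r,r+1}_{j,j+1}=\tau_{j-1}\tau_{j+1}.\qquad∎$$

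The next lemma links the projections from different points of the circle. Fix $k$, and for $x\neq y$ put
$$w(x,y)=\frac{\tau_k(x,y)}{\partial_y\tau_k(x,y)} .$$

**Lemma 3.**

(a) The function $y\mapsto f_k(y)-w(x,y)$ is nondecreasing on each side of $x$.

(b) For $x<y<y'$,
$$0<w(x,y)\le f_k(y)-f_k(x),\qquad \frac{\tau_k(x,y')}{\tau_k(x,y)}\ge1+\frac{f_k(y')-f_k(y)}{w(x,y)} .$$

(c) Let $g_y\in G$ be the map $t\mapsto y-1/t$. Then
$$\frac{w(y-1,y)}{w(x,y)}=f_{d-k,g_y}\Big(\frac1{y-x}\Big).$$

*Proof.* If $\varphi>0$ is convex and $C^1$ with nonvanishing derivative, then $d(t-\varphi/\varphi')=-\varphi\,d(1/\varphi')\ge0$. This proves (a). Part (b) says that a convex function lies above its tangent line, evaluated at $f_k(x)$ and at $f_k(y')$.

For (c), write
$$\pi^y_{d-k}(x)=[u(y)e_k-\vartheta(x)u(y)e_{k+1}],$$
so that $\vartheta$ is an affine coordinate. The subspace represented by $\omega_k'(y)-\vartheta(x)\omega_k(y)$ meets $\xi^k(x)$ nontrivially. The wedge product of this vector with $\omega_{d-k}(x)$ therefore vanishes, which gives $\vartheta(x)=1/w(x,y)$. Also $\vartheta(\infty)=0$, since $u(y)e_k\in\xi^k(\infty)$. Now use $g_y\infty=y$, $g_y0=\infty$, $g_y1=y-1$ and $g_y^{-1}x=1/(y-x)$. ∎

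### Currents

Let $\partial^{(2)}$ be the space of ordered pairs of distinct points of $\partial$. A *box* is a set $[x,x']\times[y,y']$ with $x,x',y,y'$ distinct and cyclically ordered. Define
$$\mu_j([x,x']\times[y,y'])=\log\frac{\tau_j(x,y)\,\tau_j(x',y')}{\tau_j(x,y')\,\tau_j(x',y)} .\tag{5}$$
The ratio does not depend on the vectors chosen to represent the subspaces. It is thus a projective invariant of four flags, and it makes sense when one point is $\infty$. By Lemma 2(d), on $\{x<y\}$ it is given by the measure
$$d\mu_j=\frac{\tau_{j-1}\tau_{j+1}}{\tau_j^2}\,df_{d-j}(x)\,df_j(y).\tag{6}$$
The same holds in every chart $g\{x<y\}$. So $\mu_j$ is a $\Gamma$-invariant positive Radon measure on $\partial^{(2)}$ that gives no mass to horizontal or vertical lines. These are the cross ratio currents of [L2, MZ, BCLS2].

We have $\mu_0=\mu_d=0$. By (4), exchanging the coordinates sends $\mu_j$ to $\mu_{d-j}$. Since $e_1\wedge\dots\wedge e_j\wedge\omega_j(y)=1$,
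$$\log\frac{\tau_j(x,y')}{\tau_j(x,y)}=\begin{cases}\ \ \,\mu_j([\infty,x]\times[y,y']),&x<y<y',\\ -\mu_j([x,\infty]\times[y,y']),&y<y'<x.\end{cases}\tag{7}$$

The next lemma is related to the tropical rank condition of Reid [R].

**Lemma 4.** Let $N=\binom dk$ and $x_0<\dots<x_N<y_0<\dots<y_N$. At least one box $[x_{a-1},x_a]\times[y_{b-1},y_b]$ has $\mu_k$-mass at most $\log((N+1)!)$.

*Proof.* On $\{x<y\}$, the function $\tau_k$ is a bilinear pairing of vectors in spaces of dimension $N$. Hence $\det(\tau_k(x_a,y_b))_{0\le a,b\le N}=0$.

Suppose all the masses exceed $\log((N+1)!)$. By (5), undoing an inversion of a permutation $\sigma$ multiplies $\prod_a\tau_k(x_a,y_{\sigma(a)})$ by more than $(N+1)!$. The diagonal term of the determinant then exceeds the sum of the absolute values of all other terms, a contradiction. ∎

Let $L=dx\,dy/(x-y)^2$ be the Liouville current. We use two standard facts.

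* The action of $\Gamma$ on $(\partial^{(2)},L)$ is ergodic.
* If $\Gamma$-invariant Radon measures converge to $cL$ on every box in $\{x<y\}$, then they converge to $cL$ vaguely on $\partial^{(2)}$, and hence on every box. This holds because $\Gamma\infty$ is dense, so the translates of $\{x<y\}$ cover $\partial^{(2)}$.

## 5. Proof of Theorem B

Assume $\Delta_k(\rho_n)\to1$. An index $n$ marks the objects attached to $\rho_n$. It suffices to show that every subsequence has a further subsequence converging to $[\rho_X]$, so we pass to subsequences freely. We will repeatedly use that monotone functions converging on a dense set to a continuous function converge locally uniformly.

### Step 1. Choice of coordinates

By (1) and Theorem A, we may assume that $s_k^n\to0$ and $s_{d-k}^n\to0$ almost everywhere. For almost every $g$, this convergence holds at all the points $gb$ with $b\in B_{\mathbb Q}$. Lemma 1 then gives
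$$f^n_{k,g}\to\mathrm{id},\qquad f^n_{d-k,g}\to\mathrm{id}\qquad\text{locally uniformly.}\tag{8}$$
By (2), property (8) depends only on the point $g\infty$. Call such points *good*. They are dense in $\partial$.

By Lemma 4, we may assume that one fixed box has bounded $\mu_k^n$-mass. Choose a good point in the interior of its first factor, and conjugate $\Gamma$ in $G$ so that this point is $\infty$. Conjugate each $\rho_n$ so that the standard basis is adapted to $g=1$. Then $f_k^n\to\mathrm{id}$, and by (7) there are $x_*<y_*<y_*'$ with
$$\sup_n\frac{\tau^n_k(x_*,y_*')}{\tau^n_k(x_*,y_*)}<\infty .\tag{9}$$

### Step 2. The currents $\mu_k^n$ converge to a finite multiple of $L$

Let $Y\subset\mathbb R$ be a countable dense set of good points. By Lemma 3(b) and a diagonal argument, we may assume that $w_n(y-1,y)\to\alpha(y)\in[0,1]$ for all $y\in Y$. Lemma 3(c) and (8) give
$$w_n(x,y)\to\alpha(y)(y-x)\qquad(y\in Y,\ x\ne y).$$
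For $y<y'$ in $Y$ and any real $x\notin[y,y']$, Lemma 3(a) yields
$$y-\alpha(y)(y-x)\le y'-\alpha(y')(y'-x).$$
Letting $x\to+\infty$ and $x\to-\infty$ shows that $\alpha(y)=\alpha(y')$. So $\alpha$ is constant.

By Lemma 3(a) again, for each $x$ the convergence $w_n(x,y)\to\alpha(y-x)$ holds locally uniformly in $y\ne x$. Lemma 3(b) and (9) bound $w_n(x_*,y_*)$ away from zero, so $\alpha>0$. For $x<y<y'$ we conclude that
$$\log\frac{\tau_k^n(x,y')}{\tau_k^n(x,y)}=\int_y^{y'}\frac{df_k^n(t)}{w_n(x,t)}\longrightarrow\frac1\alpha\log\frac{y'-x}{y-x}.$$
By (5), $\mu_k^n\to\alpha^{-1}L$.

### Step 3. Propagation to neighbouring indices

**Claim.** Let $1\le j\le d-1$, and suppose $\mu_j^n\to cL$ with $0\le c<\infty$. Then $f_j^n\to\mathrm{id}$. Along a subsequence, $\mu_{j-1}^n$ and $\mu_{j+1}^n$ also converge to finite multiples of $L$.

*Proof.* We also have $\mu^n_{d-j}\to cL$. By (7), whenever $y$ and $y'$ lie on the same side of $x$,
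$$\frac{\tau_j^n(x,y')}{\tau_j^n(x,y)}\to\Big|\frac{y'-x}{y-x}\Big|^c.\tag{10}$$
By (4), the analogous statement holds in the first variable. Therefore
$$T_n(x,y):=\frac{\tau_j^n(x,y)}{\tau_j^n(0,1)}\to(y-x)^c\qquad(x<y).$$
Lemma 2(c) gives $2^c\ge2$, so $c\ge1$.

Fix $y_0<y_1<y_2$, and let $\theta\in[0,1]$ be a limit point of
$$\frac{f_j^n(y_1)-f_j^n(y_0)}{f_j^n(y_2)-f_j^n(y_0)}.$$
Lemma 2(b) and (10) give, for every $x\notin[y_0,y_2]$,
$$|y_1-x|^c\le(1-\theta)|y_0-x|^c+\theta|y_2-x|^c .$$
Divide by $|x|^c$ and expand to first order in $1/x$. Letting $x\to\pm\infty$ gives $y_1=(1-\theta)y_0+\theta y_2$. Since $f_j^n$ fixes $0$ and $1$, it follows that $f_j^n\to\mathrm{id}$. In the same way, $f_{d-j}^n\to\mathrm{id}$.

Now put $\Pi_n=\tau_{j-1}^n\tau_{j+1}^n/\tau_j^n(0,1)^2$. On $\{x<y\}$, both $\Pi_n$ and $T_n$ are nonincreasing in $x$ and nondecreasing in $y$. By (6),
$$d\mu_j^n=\Pi_nT_n^{-2}\,df^n_{d-j}\,df^n_j .$$
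Integrating over $Q_\delta=[x-\delta,x]\times[y,y+\delta]$ and passing to the limit gives
$$cL(Q_\delta)\ge\delta^2\,(y-x+2\delta)^{-2c}\limsup_n\Pi_n(x,y).$$
Similarly, for small $\delta$, the box $Q'_\delta=[x,x+\delta]\times[y-\delta,y]$ gives
$$cL(Q'_\delta)\le\delta^2\,(y-x-2\delta)^{-2c}\liminf_n\Pi_n(x,y).$$
Letting $\delta\to0$, we obtain $\Pi_n(x,y)\to c\,(y-x)^{2c-2}>0$. Formula (5) then gives
$$\mu_{j-1}^n+\mu_{j+1}^n\to(2c-2)L .$$
Both summands are nonnegative. Along a subsequence, each therefore converges vaguely to a $\Gamma$-invariant measure bounded above by $(2c-2)L$. By ergodicity, each limit is a multiple of $L$. ∎

### Step 4. Convergence of the representations

By Steps 2 and 3, along a subsequence $f_j^n\to\mathrm{id}$ for every $j$. Lemma 2(a) gives
$$u_n(x)_{il}=\int_0^x u_n(t)_{i,l-1}\,df^n_{l-1}(t)\qquad(i<l).$$
Induction on $l-i$ shows that $u_n(x)\to e^{x\mathsf E}$ locally uniformly. Thus $\xi_n\to\xi_X$ pointwise on $\partial$.

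For $\gamma\in\Gamma$, consider the $d+1$ lines
$$\xi_n^j(\gamma\infty)\cap\xi_n^{d+1-j}(\gamma0)\quad(1\le j\le d),\qquad \xi_n^1(\gamma1).$$
They converge to the corresponding lines for $\xi_X$, which form a projective frame. The map $\rho_n(\gamma)$ sends the lines for the identity element to the lines for $\gamma$. Hence $\rho_n(\gamma)\to\rho_X(\gamma)$ in $\mathrm{PGL}_d(\mathbb R)$.

If $\Delta_k(\rho)=1$, apply this argument to the constant sequence. The conjugation in Step 1 can then be chosen independent of $n$, so $[\rho]=[\rho_X]$. Conversely, all shears of $\rho_X$ vanish, so $\Delta_k(\rho_X)=1$. ∎

## 6. The optimal exponent

From now on $X$ is closed. The Hitchin component is a real analytic manifold, with tangent space $H^1(\Gamma,\mathfrak{sl}_d)$ at $[\rho_X]$. Choose an analytic family $\rho_v$, for $v$ near $0$ in this vector space, such that $\rho_0=\rho_X$ and $v\mapsto[\rho_v]$ is a chart whose derivative at $0$ is the identity.

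We use [BCLS1, Theorem 6.1]: in an analytic family of Anosov representations, the boundary map locally depends analytically on the parameter, as an element of a space of Hölder maps. Thus the $k$-th shear $S(v)$ of $\rho_v$ has an expansion in $C^0(T^1X)$,
$$S(v)=S_1(v)+S_2(v)+O(|v|^3),$$
with $S_1$ linear and $S_2$ quadratic. By Theorem A, near $0$,
$$\Delta_k(\rho_v)-1\asymp\|S(v)\|_{L^2}^2 .\tag{11}$$

Let $\gamma=ga_\ell g^{-1}\in\Gamma$ with $\ell>0$. In a basis adapted to $g$, the matrix $\rho(\gamma)$ is diagonal, with eigenvalues $\chi_1,\dots,\chi_d$ of decreasing modulus. Equivariance gives $u(e^\ell x)=\rho(\gamma)u(x)\rho(\gamma)^{-1}$, so
$$\chi_k/\chi_{k+1}=f_{k,g}(e^\ell).\tag{12}$$

### The adjoint representation

Under $\iota$ we have $\mathfrak{sl}_d=V_1\oplus\dots\oplus V_{d-1}$, where $V_j$ is irreducible of dimension $2j+1$ and $V_1=\langle\mathsf E,\mathsf H,\mathsf F\rangle$. The summands are orthogonal and nondegenerate for the trace form, and every submodule is a sum of some of them. The diagonal matrices in $V_j$ form its zero weight line $\mathbb RY_j$.

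Products of at most $j$ elements of $V_1$ span a module with weights at most $2j$. This module lies in $\mathbb RI\oplus V_1\oplus\dots\oplus V_j$. Hence $I,\mathsf H,\dots,\mathsf H^j$ and $I,Y_1,\dots,Y_j$ have the same span. By orthogonality we may take
$$Y_j=\operatorname{diag}(p_j(1),\dots,p_j(d)).$$

We can now verify the examples in the introduction. Put $y_i=p_j(i)-p_j(i+1)$ and $r_i=i(d-i)$. The identity $[\mathsf F,[\mathsf E,Y_j]]=j(j+1)Y_j$ gives
$$2r_iy_i-r_{i-1}y_{i-1}-r_{i+1}y_{i+1}=j(j+1)y_i\qquad(1\le i\le d-1).$$
If $y_1$ or $y_{d-1}$ vanished, this recurrence would force $Y_j=0$. So $e(d,1)=e(d,d-1)=2$. The polynomial $p_2$ is symmetric about $(d+1)/2$, so $e(2k,k)=4$ for $k\ge2$.

### The shear cannot vanish to third order

The next proof uses the Zariski closure of a jet of representations. For first jets this idea appears in [S2]. For second jets, commutators provide an additional constraint.

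**Proposition 5.** Let $v(t)$ be a polynomial path with $v(0)=0$ and $\|S(v(t))\|_\infty=O(|t|^r)$. Suppose that $r=3$, or that $r=2$ and $e(d,k)=2$. Then $v'(0)=0$.

*Proof.* By Lemma 1, along this path $f_{k,g}(x)=x+O(|t|^r)$ for rational $x$. The Taylor coefficients in $t$ are continuous in $x$, so the same holds for all real $x$. By (12), for every $\gamma\ne1$ of translation length $\ell(\gamma)$,
$$\frac{\chi_k}{\chi_{k+1}}\big(\rho_{v(t)}(\gamma)\big)=e^{\ell(\gamma)}+O(|t|^r).\tag{13}$$

*Passing to the Zariski closure.* Let $R=\mathbb R[t]/(t^r)$. Let $\mathcal H$ be the Zariski closure of the group of pairs $(\gamma,\rho_{v(t)}(\gamma)\bmod t^r)$ in the real algebraic group
$$\{(A,M)\in\mathrm{SL}_2(\mathbb R)\times\mathrm{SL}_d(R):\ M\equiv\iota(A)\bmod t\}.$$
The image of $\mathcal H$ in $\mathrm{SL}_2(\mathbb R)$ is open, since $\Gamma$ is Zariski dense. So the projection is onto.

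Suppose $A$ is hyperbolic and $q$ is either of its eigenvalues. The characteristic polynomial of $M$ has a unique root $\chi_i(M,q)\in R$ congruent to $q^{d+1-2i}$ modulo $t$. We claim that
$$\chi_k(M,q)=q^2\chi_{k+1}(M,q)\quad\text{for all }(A,M)\in\mathcal H\text{ with $A$ hyperbolic}.\tag{14}$$

Solving for the roots order by order requires division only by powers of $q$ and by factors $q^{2i}-1$. Clear these denominators and use $q^2=Tq-1$, where $T=\operatorname{tr}A$. The equation in (14) becomes
$$P_0(M,T)+qP_1(M,T)=0,$$
with $P_0,P_1$ polynomial maps to $R$. For the pair coming from $\gamma\ne1$, it holds for both choices of $q$, by (13) for $\gamma$ and $\gamma^{-1}$. Thus $(T^2-4)P_0$ and $(T^2-4)P_1$ vanish on the image of $\Gamma$, and hence on $\mathcal H$. This proves (14).

*The kernel.* The kernel of $\mathcal H\to\mathrm{SL}_2(\mathbb R)$ is a unipotent algebraic group. It equals $\exp\mathfrak k$ for a real Lie subalgebra $\mathfrak k\subset t\,\mathfrak{sl}_d(R)$. Let $W$ be the space of coefficients of $t$ of elements of $\mathfrak k$, and let
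$$W'=\{Y\in\mathfrak{sl}_d:\ t^{r-1}Y\in\mathfrak k\}.$$
Both are $\mathrm{SL}_2(\mathbb R)$-submodules of $\mathfrak{sl}_d$.

Take $(A,M)\in\mathcal H$ with $A$ diagonal and hyperbolic. The matrix $M$ is diagonalized by a matrix congruent to $I$ modulo $t$. If $Y\in W'$ is diagonal, replacing $M$ by $M(I+t^{r-1}Y)$ therefore multiplies $\chi_i$ by $1+t^{r-1}Y_{ii}$, where $q=A_{11}$. By (14),
$$Y_{kk}=Y_{k+1,k+1}\quad\text{for every diagonal }Y\in W'.\tag{15}$$

Suppose $W\ne0$, so that $W\supset V_j$ for some $j$.

If $r=2$, then $W'=W$ contains $Y_j$. Now (15) contradicts $e(d,k)=2$.

If $r=3$, then $W'\supset[V_j,V_j]$. For $Y,Y'\in V_j$ we have
$$\operatorname{tr}(\mathsf H[Y,Y'])=\operatorname{tr}([\mathsf H,Y]Y'),$$
and this is not identically zero. So the submodule $W'$ is not orthogonal to $V_1$, and therefore contains $V_1$. Then $\mathsf H\in W'$, contradicting (15).

Hence $W=0$. For $(A,M)\in\mathcal H$, the class of $M$ modulo $t^2$ thus depends only on $A$. This means that the cocycle representing $v'(0)$ extends to a continuous cocycle on $\mathrm{SL}_2(\mathbb R)$. By Whitehead's lemma it is a coboundary, so $v'(0)=0$. ∎

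**Proposition 6.** If $e(d,k)=4$, then $S_1$ has a nonzero kernel.

*Proof.* Choose $j\ge1$ with $p_j(k)=p_j(k+1)$. The space $H^1(\Gamma,V_j)$ has dimension $(2j+1)|\chi(X)|>0$. Take a nonzero $v$ in it, represented by a cocycle $\beta$ with values in $V_j$. A dot denotes the derivative along $\rho_{tv}$ at $t=0$.

For $\gamma=ga_\ell g^{-1}$, the derivatives of the $\log|\chi_i|$ are the diagonal entries of $\iota(g)^{-1}\beta(\gamma)\iota(g)\in V_j$. This diagonal part is a multiple of $Y_j$. So $\chi_k/\chi_{k+1}$ has zero derivative.

Put $\psi(g,T)=e^{-T}\dot f_{k,g}(e^T)$, the derivative of $\log f_{k,g}(e^T)$. By (2) it is an additive cocycle over the geodesic flow, and by (12) all its periods vanish. With $h(g)=\int_0^1\psi(g,s)\,ds$, we have
$$\int_0^T\psi(ga_s,1)\,ds=\psi(g,T)+h(ga_T)-h(g).$$
So the Hölder function $\psi(\cdot,1)$ integrates to zero over every closed orbit. By Livšic's theorem it is the derivative along the flow of a continuous function. Hence $\psi$ is bounded on $T^1X\times\mathbb R$.

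Let $\sigma_g[x,y]=(\dot f_{k,g}(y)-\dot f_{k,g}(x))/(y-x)$. By (2),
$$\sigma_g[x,y]=\psi(gn_x,\log(y-x))+\sigma_g[x,x+1].$$
These slopes are therefore bounded, uniformly in $g$ and in $[x,y]\subset[0,1]$.

Let $D=b[-1,1]$, with $b\in B$, have left and right halves $D_-$ and $D_+$. Then $\sigma_g(D)$ is the average of $\sigma_g(D_\pm)$, and $\sigma_g(D_+)-\sigma_g(D_-)=\dot s_k(gb)$. Thus
$$\tfrac12\big(\sigma_g(D_+)^2+\sigma_g(D_-)^2\big)=\sigma_g(D)^2+\tfrac14\dot s_k(gb)^2 .$$
Iterate over the dyadic subintervals of $[0,1]$, starting from $\sigma_g[0,1]=0$. Right invariance of $m$ gives
$$\int2^{-n}\sum_{|D|=2^{-n}}\sigma_g(D)^2\,dm(g)=\frac n4\,\|\dot s_k\|_{L^2}^2 .$$
The left side is bounded in $n$. So $S_1(v)=\dot s_k=0$. ∎

### Proof of Theorem C(1) and C(2)

Suppose $e(d,k)=2$. Proposition 5, applied to straight lines, shows that $S_1$ is injective. By (11), $\Delta_k(\rho_v)-1\asymp|v|^2$. This gives the local inequality and its optimality.

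Suppose $e(d,k)=4$. Put $K=\ker S_1$, and write $v=a+b$ with $a\in K$ and $b\in K^\perp$. If $S_1(b)+S_2(a)=0$, then $S(ta+t^2b)=O(|t|^3)$. Proposition 5 gives $a=0$, and then $b=0$. By compactness of the set $\{|b|+|a|^2=1\}$ and scaling $(a,b)\mapsto(ta,t^2b)$, there is $c_1>0$ with
$$\|S_1(b)+S_2(a)\|_{L^2}\ge c_1(|b|+|a|^2).$$
The difference between $S(v)$ and $S_1(b)+S_2(a)$ is
$$O(|v||b|+|v|^3)=o(|b|+|a|^2).$$
So $\|S(v)\|_{L^2}\ge c_2|v|^2$ near $0$, and (11) gives $\Delta_k(\rho_v)-1\ge c_3|v|^4$.

By Proposition 6 there is a nonzero $a\in K$. For this vector, (11) gives $\Delta_k(\rho_{ta})-1=O(t^4)$. So the exponent 4 is optimal.

In both cases, Theorem B shows that $\Delta_k-1$ has a positive infimum outside any neighbourhood of $[\rho_X]$. Together with the local bounds, this proves the global inequality. ∎

## 7. The gaps are not proper

We prove Theorem C(3) by bending. Total positivity is used in a similar way in the work of Blayac, Hamenstädt, Marty and Monti on Hitchin grafting.

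Let $Z=\operatorname{diag}(z_1,\dots,z_d)$ with $z_1\ge\dots\ge z_d$ and $z_j=-z_{d+1-j}$. Fix a simple closed geodesic in $X$. Its lifts cut $\mathbb H^2$ into regions.

For adjacent regions $P,P'$, choose $h\in G$ sending the imaginary axis to their common boundary and $\{\operatorname{Re}>0\}$ to the side of $P'$. Put
$$b_t(P,P')=\iota(h)e^{tZ}\iota(h)^{-1}.$$
This does not depend on $h$, and the symmetry of $Z$ gives $b_t(P',P)=b_t(P,P')^{-1}$. Extend $b_t$ multiplicatively along paths in the dual tree, and fix a region $P_0$. Then
$$\rho_t(\gamma)=b_t(P_0,\gamma P_0)\,\iota(\gamma),\qquad t\ge0,$$
is a continuous path of representations starting at $\rho_X$. So each $\rho_t$ is Hitchin.

For $g$ based in $P$, put $M(g)=b_t(P_0,P)\iota(g)$, defined up to sign. Use an $\iota(\mathrm{SO}_2)$-invariant Euclidean norm on $\mathbb R^d$; the standard basis is orthogonal for it. The norms $|M(g)^{-1}v|$ are $\rho_t$-equivariant, and by compactness they are comparable to continuous equivariant norms. By (1), for almost every $g$,
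$$\Lambda_j:=\lambda_1+\dots+\lambda_j=\lim_{T\to\infty}\frac1T\log\big\|\wedge^j\big(M(g)^{-1}M(ga_T)\big)\big\| .$$

Let the geodesic cross $N$ lifts by time $T$, at points $o_1,\dots,o_N$. By the ergodic theorem, $N/T$ tends almost surely to a constant $\kappa\in(0,\infty)$, independent of $t$. At the $l$-th crossing choose $h_l$ as above with $h_l(i)=o_l$, and put $A_l=h_l^{-1}h_{l+1}$. For $T$ just after a crossing, $M(g)^{-1}M(ga_T)$ equals, up to bounded factors at both ends,
$$e^{tZ}\iota(A_1)e^{tZ}\cdots\iota(A_{N-1})e^{tZ}.\tag{16}$$

Let $\ell_l$ be the distance from $o_l$ to $o_{l+1}$. Then $\|A_l\|=e^{\ell_l/2}$ and $\|\wedge^j\iota(A_l)\|=e^{j(d-j)\ell_l/2}$.

The map $A_l$ sends $[0,\infty]$ into itself, so it has a lift with nonnegative entries. Its diagonal entries have product at least 1, so $(A_l)_{11}\ge e^{-\ell_l/2}$. The lower–diagonal–upper factorization of $A_l$ shows that $\iota(A_l)$ has nonnegative minors, and that its leading principal $j\times j$ minor is $(A_l)_{11}^{j(d-j)}$.

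Bound the norm of the $j$-th exterior power of (16) from above by submultiplicativity. Bound it from below by the leading principal minor of (16), which by Cauchy–Binet is at least the product of the leading principal minors of the factors. This gives
$$\big|\Lambda_j(\rho_t)-\kappa t(z_1+\dots+z_j)\big|\le\tfrac12\,j(d-j).$$
Since $\Delta_j=2\Lambda_j-\Lambda_{j-1}-\Lambda_{j+1}$,
$$\Delta_j(\rho_t)=\kappa t\,(z_j-z_{j+1})+O(1).$$

If $d\ge4$, choose $j\in\{1,\dots,d-1\}\setminus\{k,d-k\}$. Take the traceless $Z$ with $z_i-z_{i+1}=1$ for $i\in\{j,d-j\}$ and $z_i=z_{i+1}$ otherwise. Then $\Delta_k(\rho_t)$ is bounded and $\lambda_1(\rho_t)\to\infty$. By Theorem A and the continuity of boundary maps, the exponents are continuous on the Hitchin component. So $[\rho_t]$ leaves every compact set. ∎
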